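\documentclass[11pt,twoside,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{de}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sG}{\mathsf{\Gamma}}
\newcommand{\sm}{\mathsf{s}}
\newcommand{\oL}{\overline{\Lambda}}
\newcommand{\uL}{\underline{\Lambda}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Stab}{Stab}

\title{Optimal embeddings into model sets without repetitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly which Meyer multiple sets of a locally compact group admit a smallest model multiple set containing them, and we show that the intersection of all model multiple sets containing a Meyer multiple set is always the intersection of two of them.
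\end{abstract}

\maketitle

Every Meyer set of $\R^d$ lies in a model set, and in fact in many. Aujogue \cite{Auj2} proved that one of these model sets is contained in all the others when the Meyer set is repetitive. His construction relies on the strong regional proximality relation of a minimal hull \cite{Auj1}, and does not apply to other Meyer sets. One would like to drop repetitivity altogether. This is impossible as it stands: the set $2\Z\cup\{1\}$ is contained in no smallest model set. In this note we find the statement that does hold for every Meyer set, together with the exact condition under which a smallest model set exists. In Euclidean space the result reads as follows.

\medskip

\noindent\textbf{Theorem.} \textit{Let $\Lambda$ be any Meyer set of $\R^d$. There are two model sets $\Delta^1,\Delta^2$ such that every model set $\Delta$ containing $\Lambda$ satisfies
\[
\Lambda\subseteq\Delta^1\cap\Delta^2\subseteq\Delta .
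\]
Moreover, writing $\oL$ for the closure of $\Lambda$ in the Bohr topology of $\R^d$, the following are equivalent:
\begin{itemize}
\item there is a smallest model set containing $\Lambda$;
\item some model set containing $\Lambda$ is minimal with this property;
\item $\oL$ is a model set;
\item every Bohr open set meets $\oL$ in an empty or relatively dense set;
\item $\oL$ is the Bohr closure of a repetitive Meyer set.
\end{itemize}}

\medskip

The last condition contains the theorem of \cite{Auj2} and provides its converse. We prove the result, with an explicit CPS and window, for Meyer multiple sets of an arbitrary $\sigma$-compact locally compact group (Theorem \ref{main}). The group need not be Abelian and the lattices need not be cocompact; in this generality the existence of a smallest model set appears to be new even for repetitive sets. We also settle the same problem for regular model sets, and for subsets which are not Meyer (Corollary \ref{arbitrary}).

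\section{Meyer sets and model sets in locally compact groups}

Throughout, $G$ is a $\sigma$-compact locally compact group with identity $e$. Locally compact groups are Hausdorff, and we write $\cl(A)$ and $A^\circ$ for closure and interior. A set $A\subseteq G$ is \textbf{relatively dense} if $AK=G$ for some compact $K$.

A \textbf{cut \& project scheme} (\textbf{CPS}) is a triple $(H,\Gamma,s)$, where $H$ is a locally compact group, $\Gamma$ is a countable subgroup of $G$, and $s:\Gamma\to H$ is a morphism with dense range whose graph $\{(s(\gamma),\gamma)\}$ is a lattice in $H\times G$, that is, a discrete subgroup of finite covolume. The internal space $H$ is then $\sigma$-compact. For $A\subseteq H$ we put
\[
\PP_H(A):=\{\gamma\in\Gamma\mid s(\gamma)\in A\}.
\]
When $C$ is compact, $\PP_H(C)$ is called a \textbf{weak model set}, and we say that the CPS \textbf{bounds} each of its subsets. A \textbf{window} is a nonempty compact set which is topologically regular, that is, equal to the closure of its interior. Every compact set lies in a window. We fix a finite set $I$ of colors; inclusions and intersections of families indexed by $I$ are taken colorwise.

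\begin{de}\label{defmodel}
A family $\Delta=(\Delta_i)_{i\in I}$ is a model multiple set if there are a CPS $(H,\Gamma,s)$ and windows $W_i\subseteq H$ with
\[
\PP_H(W_i^\circ)\subseteq\Delta_i\subseteq\PP_H(W_i)\qquad(i\in I).
\]
It is regular if the $W_i$ can be chosen with boundaries of Haar measure zero. When there is one color we speak of a model set.
\end{de}

If $G$ is Abelian then so is $H$, every lattice is cocompact, and $\PP_H(U)$ is relatively dense for every nonempty open $U$. For $G=\R^d$ we thus have the definition used in \cite{Auj2}. Non-Abelian schemes were introduced in \cite{BH,BHP}.

The following facts hold in any CPS. Here $U\subseteq H$ is nonempty and open, and $C\subseteq H$, $K\subseteq G$ are compact.
\begin{itemize}
\item[(P1)] $\PP_H(C)\cap K$ is finite, because the graph of $s$ is a discrete subgroup.
\item[(P2)] $\PP_H(C)\subseteq\PP_H(U)F$ for some finite $F\subseteq\Gamma$, because finitely many sets $Us(\gamma)$ cover $C$.
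\item[(P3)] If the CPS bounds $A$ and $B$, and $B\subseteq AK$, then $B\subseteq AF$ for some finite $F\subseteq\Gamma$, namely $F=K\cap A^{-1}B$.
\item[(P4)] $s(\PP_H(U))$ is dense in $U$. In particular $\PP_H(U)\subseteq\PP_H(C)$ implies $U\subseteq C$.
\item[(P5)] If $A\subseteq\Gamma$ and $\PP_H(U)\subseteq AF$ with $F\subseteq\Gamma$ finite, then $\cl s(A)$ has nonempty interior, because finitely many of its translates cover $U$.
\end{itemize}

\begin{de}\label{defmeyer}
A set $S\subseteq G$ is a Meyer set if there is a CPS $(H,\Gamma,s)$ which bounds $S$ and satisfies $\PP_H(U)\subseteq SF$ for some nonempty open $U$ and some finite $F\subseteq\Gamma$. A Meyer multiple set is a family $\Lambda=(\Lambda_i)_{i\in I}$ of nonempty sets whose support $S(\Lambda):=\bigcup_i\Lambda_i$ is a Meyer set.
\end{de}

Model multiple sets are Meyer multiple sets. By (P3), every relatively dense subset of a model set is a Meyer set. Hence, by Meyer's theorem \cite{Mey,Moo}, the Meyer sets of $\R^d$ are the Delone sets $S$ with $S-S\subseteq S+F$ for some finite $F$, as usual. Definition \ref{defmeyer} also covers all approximate lattices in amenable groups, by a theorem of Machado \cite{Mac}. In other groups an approximate lattice may lie in no model set at all \cite{Hru2}, and our question does not arise for it.

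We call $\Lambda$ \textbf{repetitive} if for each compact $K\subseteq G$ the return set
\[
R_K(\Lambda):=\{g\in G\mid g^{-1}\Lambda_i\cap K=\Lambda_i\cap K\ \text{ for all } i\in I\}
\]
satisfies $S(\Lambda)\subseteq R_K(\Lambda)K'$ for some compact $K'$. When $S(\Lambda)$ is relatively dense this says that all return sets are relatively dense. In $\R^d$ it is equivalent to minimality of the hull \cite{LP}.

We shall use three standard properties of lattices. A subgroup of finite index in a lattice is a lattice. A lattice meets an open subgroup in a lattice of that subgroup. A discrete subgroup is a lattice if and only if its image modulo a given compact normal subgroup is one.

\section{A universal CPS}

In this section $\Lambda$ is a Meyer multiple set with support $S$, and $\sG$ is the countable group generated by $S$. We obtain an internal space by completing $\sG$. The idea is a known one. For Abelian groups, completions were used to build internal spaces in \cite{Sch,BM}. The chains of sets below come from the theory of approximate groups \cite{Hru1}, and the universal locally compact model is, in substance, the one in \cite[Section 3]{Mac}. We give a proof adapted to our setting.

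Call $A\subseteq\sG$ \textbf{large} if $S\subseteq AF$ for some finite $F\subseteq\sG$. Call $N\subseteq\sG$ \textbf{deep} if there are symmetric large sets $N_0,N_1,\dots$, all containing $e$, such that
\[
N_0\subseteq N,\qquad N_{n+1}N_{n+1}\subseteq N_n\quad(n\geq0).
\]
Both notions depend on $S$ alone. For the proofs, fix a CPS $(H_0,\Gamma_0,s_0)$ as in Definition \ref{defmeyer}. By (P2), and since $S\subseteq\sG$, for each compact $C\subseteq H_0$ there is a finite $F\subseteq\Gamma_0$ with
\begin{equation}\label{cover}
\PP_{H_0}(C)\subseteq SF,\qquad \PP_{H_0}(C)\cap\sG\subseteq S\,(F\cap\sG).
\end{equation}

\begin{prop}\label{topology}
The deep sets are the neighborhoods of $e$ for a group topology on $\sG$. A morphism $\varphi$ from $\sG$ to a locally compact group is continuous whenever $\varphi(S)$ is relatively compact. The set $S$ and some neighborhood of $e$ are totally bounded.
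\end{prop}

\begin{proof}
Let $(N_n)$ and $(N_n')$ be two chains as above. Finitely many sets $N_{n+1}f\cap N'_{n+1}f'$ cover $S$, and such a set lies in $(N_n\cap N_n')x$ for any of its points $x$. So $N_n\cap N'_n$ is large, and the deep sets form a filter. Each deep set contains the square of a symmetric deep set. If $\gamma\in\sG$, then \eqref{cover} gives $\gamma^{-1}S\gamma\subseteq SF_\gamma$ with $F_\gamma\subseteq\sG$ finite. Thus $S\subseteq AF$ implies
\[
S\subseteq(\gamma A\gamma^{-1})(\gamma FF_\gamma\gamma^{-1}).
\]
Conjugation therefore preserves large sets and deep sets, and we have a group topology.

Given $\varphi$ and a neighborhood $U$ of the identity in its target, choose symmetric open neighborhoods $U_n$ with $U_0\subseteq U$ and $U_{n+1}^2\subseteq U_n$. Finitely many sets $U_n\varphi(x)$, $x\in S$, cover the compact set $\cl\varphi(S)$. So each $\varphi^{-1}(U_n)$ is large, and $\varphi^{-1}(U)$ is deep.

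Deep sets are large, which means that $S$ is totally bounded for the right uniformity. If $C$ is a compact symmetric neighborhood of $e$ in $H_0$, then $\PP_{H_0}(C)\cap\sG$ is a neighborhood of $e$ by continuity of $s_0|_{\sG}$, and it is totally bounded by \eqref{cover}.
\end{proof}

By a theorem of Weil \cite{Wei}, a topological group with a totally bounded neighborhood of the identity has a Hausdorff completion which is a locally compact group. Let $\sH$ be the completion of $\sG$, and let $\sm:\sG\to\sH$ be the canonical morphism. Its range is dense, the open subsets of $\sG$ are the sets $\sm^{-1}(U)$ with $U$ open, and every continuous morphism from $\sG$ to a locally compact group factors continuously through $\sH$.

\begin{theo}\label{universal}
Let $\Lambda$ be a Meyer multiple set with support $S$.
\begin{itemize}
\item[(i)] The triple $(\sH,\sG,\sm)$ is a CPS which bounds $S$.
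\item[(ii)] If a CPS $(H,\Gamma,s)$ bounds $S$, then $\sG\subseteq\Gamma$ and there is a continuous, open and proper morphism $\theta:\sH\to H$ with $\theta\circ\sm=s$ on $\sG$.
\item[(iii)] Every nonempty open subset of $\sG$ is large. If $A$ is large then $\cl\sm(A)$ has nonempty interior. Every set bounded by $(\sH,\sG,\sm)$ lies in $SF$ for some finite $F\subseteq\sG$.
\end{itemize}
\end{theo}

\begin{proof}
(i) The set $V:=\cl\sm(S)$ is compact, since $S$ is totally bounded. By Proposition \ref{topology} there is a continuous morphism $\theta_0:\sH\to H_0$ with $\theta_0\circ\sm=s_0$ on $\sG$. For compact $C\subseteq H_0$, the open set $\theta_0^{-1}(C^\circ)$ lies in the closure of $\sm(\PP_{H_0}(C)\cap\sG)$, hence in the compact set $V\sm(F\cap\sG)$ by \eqref{cover}. So $\theta_0$ is proper, and its range is the closed subgroup $H_1:=\cl s_0(\sG)$. This subgroup is open, because $\cl s_0(S)$ has nonempty interior by (P5).

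Put $\Gamma_1:=\PP_{H_0}(H_1)$. The graph of $s_0|_{\Gamma_1}$ is a lattice in the open subgroup $H_1\times G$. Let $C$ be a compact neighborhood of $e$ in $H_0$. Density of $s_0(\sG)$ in $H_1$ and \eqref{cover} give
\[
\Gamma_1\subseteq\sG\,\PP_{H_0}(C)\subseteq\sG SF=\sG F .
\]
So $\sG$ has finite index in $\Gamma_1$, and the graph of $s_0|_{\sG}$ is a lattice in $H_1\times G$. The proper surjection $\theta_0\times\mathrm{id}:\sH\times G\to H_1\times G$ maps the graph of $\sm$ bijectively onto this lattice. Hence the graph of $\sm$ is discrete, and is a lattice.

(ii) The morphism $\theta$ exists by Proposition \ref{topology}. It is open and proper by Proposition \ref{morphism} below.

(iii) The first claim is (P2). We saw that $SF$ contains a neighborhood of $e$ in $\sG$ for some finite $F\subseteq\sG$. The second claim follows from this by (P5), and the third by (P2).
\end{proof}

We can now define the objects of the main theorem:
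\begin{equation}\label{defs}
V_i:=\cl\sm(\Lambda_i)\subseteq\sH,\qquad \oL_i:=\PP_{\sH}(V_i),\qquad \uL_i:=\Lambda_i\cup\PP_{\sH}(V_i^\circ).
\end{equation}
Here $\oL_i$ is the closure of $\Lambda_i$ in $\sG$, and by (P4) the set $\PP_{\sH}(V_i^\circ)$ is the interior of $\oL_i$ in $\sG$. So no auxiliary CPS is needed to describe them:
\[
\oL_i=\bigcap_{N\text{ deep}}N\Lambda_i,\qquad
\uL_i=\Lambda_i\cup\{x\mid Nx\subseteq\oL_i\text{ for some deep }N\}.
\]

\section{The main theorem and its proof}

\begin{theo}\label{main}
Let $\Lambda$ be a Meyer multiple set of $G$, and let $V_i$, $\oL$ and $\uL$ be given by \eqref{defs}.
\begin{itemize}
\item[(A)] If $(H,\Gamma,s)$ is a CPS and $C_i\subseteq H$ are compact sets with $\Lambda_i\subseteq\PP_H(C_i)$ for all $i$, then $\oL_i\subseteq\PP_H(C_i)$ and $\PP_{\sH}(V_i^\circ)\subseteq\PP_H(C_i^\circ)$ for all $i$.
\item[(B)] Every model multiple set $\Delta\supseteq\Lambda$ contains $\uL$. More precisely, it contains two model multiple sets $\Delta^1,\Delta^2$, from one CPS with second countable internal space, such that $\Delta^1\cap\Delta^2=\uL$.
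\item[(C)] The following are equivalent, and when they hold the smallest model multiple set containing $\Lambda$ is $\uL$.
\begin{itemize}
\item[(a)] There is a smallest model multiple set containing $\Lambda$.
\item[(b)] Among the model multiple sets containing $\Lambda$, one is minimal.
\item[(c)] Each $V_i$ is topologically regular.
\item[(d)] $\oL$ is a model multiple set.
\item[(e)] For each $i$, every open subset of $\sG$ meets $\oL_i$ in an empty or large set.
\item[(f)] $\oL=\overline{\Lambda'}$ for some repetitive Meyer multiple set $\Lambda'$.
\end{itemize}
\item[(D)] $\uL$ is the intersection of all regular model multiple sets containing $\Lambda$. There is a smallest one among these if and only if each $V_i$ is topologically regular with boundary of Haar measure zero.
\end{itemize}
\end{theo}

Taking $\Lambda'=\Lambda$ in (f), we see that every repetitive Meyer multiple set of $G$ has a smallest model multiple set. Also, with one color, $V_i$ has nonempty interior by Theorem \ref{universal}(iii). So if one adopts the convention of \cite{BH}, where a model set is a set $\PP_H(C)$ with $C$ compact of nonempty interior, then (A) says that \emph{every} Meyer set has a smallest model set, namely $\oL$.

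The proof occupies the rest of this section. It uses a few general facts on CPS and windows, which are proved independently in Section \ref{aux}.

\medskip

\textbf{Step 1: Comparison with the universal CPS.} Let $(H,\Gamma,s)$ and $(C_i)$ be as in (A), and let $\theta:\sH\to H$ be given by Theorem \ref{universal}(ii). Continuity gives $\theta(V_i)\subseteq C_i$, and openness gives $\theta(V_i^\circ)\subseteq C_i^\circ$. Since $\theta\circ\sm=s$ on $\sG$, this proves (A).

Now let $\Delta\supseteq\Lambda$ be a model multiple set with windows $W_i\subseteq H$. By (A) we have $\PP_{\sH}(V_i^\circ)\subseteq\PP_H(W_i^\circ)\subseteq\Delta_i$, so $\uL\subseteq\Delta$. Put $\mathsf W_i:=\theta^{-1}(W_i)$. This set is compact since $\theta$ is proper. Taking preimages under a continuous open map commutes with closure and interior. Hence $\mathsf W_i$ is a window, and
\begin{equation}\label{pullback}
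V_i\subseteq\mathsf W_i,\qquad \PP_{\sH}(\mathsf W_i^\circ)=\sG\cap\PP_H(W_i^\circ)\subseteq\Delta_i .
\end{equation}
If moreover $\Delta\subseteq\oL$, then \eqref{pullback} and (P4) give $\mathsf W_i^\circ\subseteq V_i$. Taking closures,
\begin{equation}\label{equal}
\Lambda\subseteq\Delta\subseteq\oL\quad\Longrightarrow\quad V_i=\theta^{-1}(W_i)\text{ is a window for each }i.
\end{equation}

\medskip

\textbf{Step 2: Two model sets suffice.} Keep $\Delta$ and $\mathsf W_i$ as in \eqref{pullback}. Apply Lemma \ref{metrizable} to the compact sets $V_i$ and $\mathsf W_i$. We get a CPS with second countable internal space $H'$, in which the images $V_i'\subseteq W_i'$ of these sets, and their interiors, cut out the same subsets of $\sG$ as before. Each $W_i'$ is a window. Lemma \ref{twowindows} provides windows $W_i^1,W_i^2\subseteq W_i'$ with $W_i^1\cap W_i^2=V_i'$. Put
\[
\Delta_i^j:=\Lambda_i\cup\PP_{H'}\big((W_i^j)^\circ\big)\qquad(j=1,2).
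\]
These are model multiple sets, since $\Lambda_i\subseteq\PP_{H'}(V_i')\subseteq\PP_{H'}(W_i^j)$. They lie in $\Delta$ by \eqref{pullback}. Finally $(W_i^1)^\circ\cap(W_i^2)^\circ=(V_i')^\circ$, so $\Delta^1\cap\Delta^2=\uL$. This proves (B).

\medskip

\textbf{Step 3: Equivalence of (a)--(e).} Clearly (a) implies (b). If $\Delta$ is minimal, then in (B) we must have $\Delta^1=\Delta^2=\Delta$. So $\Delta=\uL\subseteq\oL$, and (c) follows from \eqref{equal}. If (c) holds, then $\uL$ and $\oL$ are model multiple sets with windows $V_i$. This gives (d), and by (B) it gives (a), with $\uL$ as smallest element. By \eqref{equal}, (d) implies (c).

The sets considered in (e) are the sets $\PP_{\sH}(U\cap V_i)$ with $U\subseteq\sH$ open. Under (c), if $U$ meets $V_i$ then it meets $V_i^\circ$, and $\PP_{\sH}(U\cap V_i)$ is large by Theorem \ref{universal}(iii). Conversely assume (e), and let $U$ be an open set meeting $V_i$. Choose an open set $U'$ meeting $V_i$ with $\cl(U')\subseteq U$. The set $\PP_{\sH}(U'\cap V_i)$ is nonempty, because $\sm(\Lambda_i)$ is dense in $V_i$, so it is large. The closure of its image lies in $U\cap V_i$ and has nonempty interior. Thus $U$ meets $V_i^\circ$, which proves (c).

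\medskip

\textbf{Step 4: Recurrence forces regularity.} The next proposition needs less than repetitivity. The colors are treated one at a time, and a finite subset need only recur as a subset, possibly with further points around it. The last argument of the proof is of the kind used in \cite{Sch,Auj2}.

\begin{prop}\label{recurrence}
Fix $i\in I$. Suppose that for every finite nonempty $E\subseteq\Lambda_i$, the set $T_E:=\{g\in G\mid gE\subseteq\Lambda_i\}$ satisfies $S(\Lambda)\subseteq T_EK$ for some compact $K$. Then $V_i$ is topologically regular.
\end{prop}

\begin{proof}
Put $V^*:=\cl(V_i^\circ)$. For $x\in E$ we have $T_E\subseteq\Lambda_ix^{-1}$, so $(\sH,\sG,\sm)$ bounds $T_E$. By (P3) the set $T_E$ is large, so $\cl\sm(T_E)$ has a nonempty interior $O$. The open set $O\sm(E)$ lies in $V_i$, hence in $V^*$. Therefore the compact set
\[
C_E:=\{h\in\sH\mid h\,\sm(E)\subseteq V^*\}
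\]
is nonempty. As $C_E\cap C_{E'}=C_{E\cup E'}$, some $h$ belongs to all the $C_E$. Then $hV_i\subseteq V^*\subseteq V_i$.

The set $\{k\in\sH\mid kV_i\subseteq V_i\}$ is a closed subsemigroup of $\sH$ contained in $V_iV_i^{-1}$. A compact subsemigroup of a topological group is a subgroup, so this set contains $h^{-1}$. Hence $V_i\subseteq hV_i\subseteq V^*$.
\end{proof}

A repetitive $\Lambda'$ satisfies the hypothesis for every color, since $R_E(\Lambda')\subseteq T_E$. By Step 3, $\overline{\Lambda'}$ is then a model multiple set. Thus (f) implies (d).

\medskip

\textbf{Step 5: Regularity yields a repetitive set.} Assume (c). We first find a repetitive $\Lambda'$ with
\begin{equation}\label{between}
\PP_{\sH}(V_i^\circ)\subseteq\Lambda_i'\subseteq\PP_{\sH}(V_i)\qquad(i\in I),
\end{equation}
by the usual method of generic windows (see \cite{Sch} for Abelian groups). By Baire's theorem there is $h\in\sH$ such that $\sm(\sG)$ misses all the sets $h\,\partial V_i$. Put $D_i:=\PP_{\sH}(hV_i)$, so that $\gamma D_i=\PP_{\sH}(\sm(\gamma)hV_i)$ for $\gamma\in\sG$.

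Let $C$ be a compact neighborhood of $e$ in $\sH$, and let $K\subseteq G$ be compact. Only finitely many points of $K$ lie in $\PP_{\sH}(ChV_i)$, and none of them is mapped to $h\,\partial V_i$. So there is a symmetric open neighborhood $U\subseteq C$ of $e$ with $\PP_{\sH}(uhV_i)\cap K=D_i\cap K$ for all $u\in U$ and $i\in I$. Then $\PP_{\sH}(U)\subseteq R_K(D)$, and $D$ is repetitive by (P2).

Take a net $(\gamma_\alpha)$ in $\sG$ with $\sm(\gamma_\alpha)h\in C$ and $\sm(\gamma_\alpha)h\to e$. Passing to a subnet, the indicator function of $\gamma_\alpha D_i$ converges pointwise to that of a set $\Lambda_i'$ for each $i$, and \eqref{between} holds. All these sets lie in $\PP_{\sH}(CV_i)$. By (P1), $\gamma_\alpha D$ therefore agrees eventually with $\Lambda'$ on any given compact set.

To see that $\Lambda'$ is repetitive, fix a compact $K$, and let $R$ be the set of $g$ such that $g^{-1}D$ agrees with $\Lambda'$ on $K$. If $\gamma D$ agrees with $\Lambda'$ on $K$, then $R$ contains $R_{\gamma^{-1}K}(D)\gamma^{-1}$. Hence $S(D)\subseteq RK'$ for some compact $K'$. Given $t\in S(\Lambda')$, choose $\alpha$ such that $\gamma_\alpha D$ agrees with $\Lambda'$ on $\{t\}\cup t(K')^{-1}K$. Then $t=\gamma_\alpha gk'$ with $g\in R$ and $k'\in K'$. Since $\gamma_\alpha gK\subseteq t(K')^{-1}K$, the families $(\gamma_\alpha g)^{-1}\Lambda'$, $g^{-1}D$ and $\Lambda'$ agree on $K$. So $t\in R_K(\Lambda')K'$, as required.

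It remains to check that $\overline{\Lambda'}=\oL$. By (c) and \eqref{between}, $\Lambda_i'$ has nonempty interior in $\sG$ and its closure in $\sG$ is $\oL_i$. The group generated by $S(\Lambda')$ is thus open, hence closed, so it contains $S(\Lambda)$ and equals $\sG$. By Theorem \ref{universal}(iii), each of $S(\Lambda)$ and $S(\Lambda')$ is covered by finitely many right $\sG$-translates of the other. So $\Lambda$ and $\Lambda'$ define the same large sets and the same topology on $\sG$. Hence $\overline{\Lambda'}=\oL$, which proves (f) and completes (C).

\medskip

\textbf{Step 6: Regular model sets.} Use Lemma \ref{metrizable} to pass to a CPS $(H',\sG,s')$ with $H'$ second countable, in which the images $V_k'$ of the $V_k$, and their interiors, cut out the same sets as before. Let $i\in I$ and $x\in G\setminus\uL_i$. Lemma \ref{null} gives windows $W_k\supseteq V_k'$ with null boundary. If $x\in\sG$ then $s'(x)\notin(V_i')^\circ$, and the same lemma lets us arrange $s'(x)\notin W_i^\circ$. The family $(\Lambda_k\cup\PP_{H'}(W_k^\circ))_{k\in I}$ is a regular model multiple set which contains $\Lambda$ and omits $x$ from color $i$. With (B), this proves the first claim of (D).

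Consequently a smallest regular model multiple set exists if and only if $\uL$ is a regular model multiple set. This is the case if the $V_i$ are windows with null boundary. Conversely, suppose $\uL$ is given by windows $W_i$ with null boundary. By \eqref{equal}, $V_i=\theta^{-1}(W_i)$ is a window, and $\partial V_i=\theta^{-1}(\partial W_i)$. This set is null, because $\theta$ carries Haar measure to a Haar measure of the open subgroup $\theta(\sH)$. The proof of Theorem \ref{main} is complete. \hfill$\square$

\section{Arbitrary subsets and the Bohr topology}

Let $A\subseteq G$ be any nonempty set contained in at least one model set. Denote by $\overline A$ the intersection of all weak model sets containing $A$. For a Meyer set this agrees with \eqref{defs}, by Theorem \ref{main}(A).

\begin{cor}\label{arbitrary}
There is a smallest model set containing $A$ if and only if $\overline A$ is a model set.
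\end{cor}

\begin{proof}
Let $\Delta$ be the smallest model set containing $A$. By Lemmas \ref{metrizable} and \ref{twowindows}, every weak model set containing $A$ is an intersection of two model sets, and so contains $\Delta$. Hence $\overline A=\overline\Delta$. The Meyer set $\Delta$ satisfies condition (a) of Theorem \ref{main}, so $\overline\Delta$ is a model set.

Conversely, suppose that $M:=\overline A$ is a model set. Let $(\sH,\sG,\sm)$ be its universal CPS and put $V:=\cl\sm(M)$. As $M$ satisfies (a), the set $V$ is a window, and $A\cup\PP_{\sH}(V^\circ)$ is a model set. If $\Delta\supseteq A$ is a model set with window $W\subseteq H$, then $M\subseteq\PP_H(W)$. Theorem \ref{main}(A) gives $\PP_{\sH}(V^\circ)\subseteq\PP_H(W^\circ)\subseteq\Delta$. So $A\cup\PP_{\sH}(V^\circ)$ is the smallest model set containing $A$.
\end{proof}

For the rest of this section $G$ is Abelian and written additively. Its \textbf{Bohr topology} is the one induced by the Bohr compactification $b:G\to bG$, that is, by the continuous characters. The use of $bG$ in this subject goes back to Meyer \cite{Mey}; see also \cite{RS}, where it serves to modify a CPS.

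\begin{prop}\label{bohr}
Let $G$ be Abelian.
\begin{itemize}
\item[(i)] For $A$ as above, $\overline A$ is the Bohr closure of $A$.
\item[(ii)] If $\Lambda$ is a Meyer multiple set, then $\oL_i$ is the Bohr closure of $\Lambda_i$, and the topology of $\sG$ agrees on $\oL_i$ with the Bohr topology. A subset of $\oL_i$ is large if and only if it is relatively dense.
\item[(iii)] One has
\[
\uL_i=\Lambda_i\cup\{x\mid x+B-B\subseteq\oL_i\text{ for some relatively dense }B\subseteq G\}.
\]
\end{itemize}
\end{prop}

\begin{proof}
Given a CPS $(H,\Gamma,s)$, let $T$ be the compact quotient of $H\times G$ by the graph of $s$. Define $\alpha:G\to T$ and $\beta:H\to T$ by $\alpha(g)=[0,g]$ and $\beta(h)=[-h,0]$. Then $\alpha$ is Bohr continuous, $\beta$ is continuous and injective, and $\alpha(g)=\beta(h)$ exactly when $g\in\Gamma$ and $h=s(g)$. For compact $C$, it follows that $\PP_H(C)=\alpha^{-1}(\beta(C))$ is Bohr closed, and that $s=(\beta|_C)^{-1}\circ\alpha$ is Bohr continuous on $\PP_H(C)$.

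(i) By the above, $\overline A$ contains the Bohr closure of $A$. Conversely let $A\subseteq\PP_H(C)$, and let $\tilde H$ be the closure of the range of $(s,b):\Gamma\to H\times bG$. The projection $\tilde H\to H$ is proper and onto, so $(\tilde H,\Gamma,(s,b))$ is a CPS. The compact set $\tilde H\cap(C\times\cl b(A))$ cuts out a weak model set lying between $A$ and its Bohr closure.

(ii) We have just seen that $\oL_i$ is Bohr closed and that $\sm$ is Bohr continuous on it. On the other hand $b|_{\sG}$ is continuous on $\sG$, by Proposition \ref{topology}. So the two topologies agree on $\oL_i$, and $\Lambda_i$ is dense in $\oL_i$ for both. The last claim follows from (P3) and the relative density of $S(\Lambda)$.

(iii) If $\sm(x)\in V_i^\circ$, choose a nonempty open $U$ with $\sm(x)+U-U\subseteq V_i$ and take $B=\PP_{\sH}(U)$. Conversely, let $x+B-B\subseteq\oL_i$ with $B$ relatively dense. We may assume $0\in B$. Then $x\in\oL_i$ and $B\subseteq\oL_i-x$, so $B$ is large by (P3). Hence $C:=\cl\sm(B)$ has nonempty interior, and $V_i$ contains the neighborhood $\sm(x)+C-C$ of $\sm(x)$.
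\end{proof}

Theorem \ref{main} and Proposition \ref{bohr} together prove the theorem stated in the introduction. Here are three examples in $\R$.

\medskip

\textbf{A single defect.} The Meyer set $\Lambda=2\Z\cup\{1\}$ is Bohr closed. Its subset $\{1\}$ is relatively Bohr open and not relatively dense, so (e) fails. No model set containing $\Lambda$ is minimal, and the number two in Theorem \ref{main}(B) cannot be lowered to one.

\medskip

\textbf{Positive frequencies do not suffice.} Let $Q$ be the set of squarefree integers and put $\Lambda=4\Z\cup Q$. The complement of $\Lambda$ in $\Z$ is a union of cosets of nonzero subgroups, so $\Lambda$ is Bohr closed. Its relatively open subset $Q=\Lambda\setminus4\Z$ has arbitrarily long gaps, by the Chinese remainder theorem. Again (e) fails. Yet every patch of $\Lambda$ recurs with positive lower density. Indeed, if $m$ is the product of the squares of the primes up to a large enough $P$, then a shift by $km$ preserves a patch of $\ell$ consecutive integers except for a set of $k\in\Z$ of upper density at most $\ell\sum_{p>P}p^{-2}<1$.

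\medskip

\textbf{Recurrence is not necessary.} Let $\Lambda$ consist of the nonpositive even integers and the positive multiples of $3$. It is not repetitive, and it fails the hypothesis of Proposition \ref{recurrence}. Its Bohr closure is $2\Z\cup3\Z$, which is a model set. By Proposition \ref{bohr}(iii) with $B=6\Z$, this is the smallest model set containing $\Lambda$.

\section{General facts on morphisms and windows}\label{aux}

We now prove the four general statements used above. For $G=\R^d$, the openness in the first one was proved in \cite[Section 4]{Auj2}. Our argument is modelled on the classical proof that orbits of finite volume are closed \cite[Chapter I]{Rag}.

\begin{prop}\label{morphism}
Let $(H,\Gamma,s)$ and $(H',\Gamma',s')$ be two CPS with $\Gamma\subseteq\Gamma'$. Let $\theta:H\to H'$ be a continuous morphism with $\theta\circ s=s'$ on $\Gamma$. Then $\theta$ is open and proper.
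\end{prop}

\begin{proof}
Let $L$ and $L'$ be the two graphs, and put $X:=(H\times G)/L$ and $X':=(H'\times G)/L'$. The morphism $\Phi:=\theta\times\mathrm{id}$ maps $L$ injectively into $L'$ and induces a continuous map $\Psi:X\to X'$. The range of $\Psi$ is dense, because $(\{e\}\times G)L'=s'(\Gamma')\times G$ is dense. Let $m$ be a Haar measure on $H\times G$ and $\mu$ the corresponding finite invariant measure on $X$.

Fix $y\in X'$. Choose a symmetric open neighborhood $O$ of $e$ in $H'\times G$ with $O^4\cap\Stab(y)=\{e\}$, and put $\Omega:=\Phi^{-1}(O)$. Let $x$ belong to the nonempty set $\Psi^{-1}(Oy)$. Then $O^2\cap\Stab(\Psi(x))=\{e\}$, and $\Phi$ maps $\Stab(x)$, a conjugate of $L$, injectively into $\Stab(\Psi(x))$. So $q\mapsto qx$ is injective on $\Omega$. In particular $m(\Omega)<\infty$.

Let $Q\subseteq\Omega$ be a symmetric, open, relatively compact neighborhood of $e$. All the sets $Qx$ with $x\in\Psi^{-1}(Oy)$ have measure $m(Q)>0$. A maximal disjoint family of them is therefore finite, say $Qx_1,\dots,Qx_n$, and $\Psi^{-1}(Oy)$ lies in the compact set $Z:=\bigcup_j\cl(Q)^2x_j$. Since $\Psi$ has dense range, $y$ lies in the closure of $\Psi(Z)$, hence in $\Psi(Z)$. Thus $\Psi$ is onto, which gives $H'=\theta(H)s'(\Gamma')$.

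If $C$ is a compact neighborhood of $e$ in $H$, then $H=s(\Gamma)C$. So $H'$ is covered by the countably many compact sets $s'(\gamma)\theta(C)s'(\gamma')$. By Baire's theorem $\theta(C)$ has nonempty interior, and $\theta(C^{-1}C)$ is a neighborhood of $e$. Hence $\theta$ is open.

Finally, the sets $kQ$ with $k\in\ker\Phi$ lie in $\Omega$, which has finite measure. A maximal disjoint family of them is finite, so $\ker\Phi$ is covered by finitely many translates of $Q^2$ and is compact. An open continuous morphism with compact kernel is proper.
\end{proof}

The next lemma rests on the Kakutani--Kodaira theorem \cite[Theorem 2.B.6]{CH}: given countably many neighborhoods of $e$ in a $\sigma$-compact locally compact group, there is a compact normal subgroup contained in all of them whose quotient is second countable. For related reductions in the Abelian case see \cite{HR,RS}.

\begin{lem}\label{metrizable}
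Let $(H,\Gamma,s)$ be a CPS and let $C_1,\dots,C_n\subseteq H$ be compact. There is a quotient map $q:H\to H'$ with compact kernel such that $H'$ is second countable, $(H',\Gamma,q\circ s)$ is a CPS, and for each $k$
\[
\PP_{H'}(q(C_k))=\PP_H(C_k),\qquad\PP_{H'}(q(C_k)^\circ)=\PP_H(C_k^\circ).
\]
If $C_k$ is a window then so is $q(C_k)$.
\end{lem}

\begin{proof}
For each of the countably many pairs $(\gamma,k)$ with $s(\gamma)\notin C_k$, choose a neighborhood $U$ of $e$ with $s(\gamma)\notin C_kU$. Let $N$ be a compact normal subgroup inside all these neighborhoods such that $H':=H/N$ is second countable. We obtain a CPS, and $\PP_H(C_kN)=\PP_H(C_k)$, which is the first equality. By (P4), $(C_kN)^\circ\subseteq C_k$. Thus $q^{-1}(q(C_k)^\circ)=(C_kN)^\circ=C_k^\circ$, which gives the second equality. If $C_k$ is a window, then $q(C_k^\circ)$ is open and dense in $q(C_k)$.
\end{proof}

\begin{lem}\label{twowindows}
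Let $H$ be a second countable locally compact group, $W\subseteq H$ a window and $V\subseteq W$ a nonempty compact set. There are windows $W^1,W^2\subseteq W$ with $W^1\cap W^2=V$.
\end{lem}

\begin{proof}
Fix a compatible metric and put $Z:=V\setminus\cl(V^\circ)$. If $Z$ is empty, take $W^1=W^2=V$. Otherwise, observe that every $z\in Z$ lies in the closure of the open set $W^\circ\setminus V$. Indeed, a small open neighborhood of $z$ misses $V^\circ$ and meets $W^\circ$ in a nonempty open set, which therefore cannot lie in $V$.

Choose a sequence $(z_n)$ in $Z$ in which each point of a countable dense subset of $Z$ occurs for infinitely many even $n$ and for infinitely many odd $n$. Inductively choose pairwise disjoint windows $B_n\subseteq W^\circ\setminus V$, with $B_n$ inside the ball of radius $1/n$ about $z_n$. This is possible because $B_1,\dots,B_{n-1}$ are at positive distance from $z_n$. Put
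\[
W^j:=V\cup\bigcup_{n\equiv j\ (\mathrm{mod}\ 2)}B_n\qquad(j=1,2).
\]
Then $W^1\cap W^2=V$. Each $W^j$ is closed in $W$, since $B_n$ lies within distance $1/n$ of $V$. The closure of its interior contains $\cl(V^\circ)$, the relevant $B_n$, and a dense subset of $Z$. So $W^j$ is a window.
\end{proof}

\begin{lem}\label{null}
Let $H$ be a second countable locally compact group and $V\subseteq H$ a nonempty compact set. Then $V$ lies in a window $W$ with null boundary. Given $z\in H\setminus V^\circ$, one can choose $W$ with $z\notin W^\circ$.
\end{lem}

\begin{proof}
If no $z$ is given, or if $z\notin V$, put $Y:=H$ and $D:=V$, and let $A$ be $\emptyset$ or $\{z\}$ respectively. If $z\in\partial V$, choose a sequence $a_1,b_1,a_2,b_2,\dots$ of distinct points outside $V$ converging to $z$, and put
\[
Y:=H\setminus\{z\},\qquad D:=(V\setminus\{z\})\cup\{b_n\mid n\geq1\},\qquad A:=\{a_n\mid n\geq1\}.
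\]
In this last case $H$ is not discrete, so $\{z\}$ is null.

Let $O$ be a relatively compact open set containing $D\cup V$. The sets $D$ and $A\cup(Y\setminus O)$ are disjoint and closed in the metrizable space $Y$. Take a continuous $f:Y\to[0,1]$ equal to $1$ on the first and to $0$ on the second. The level sets $\{f=t\}$, $0<t<1$, are disjoint subsets of $O$, so one of them is null. For this $t$, let $W$ be the closure of $\{f>t\}$ in $H$. It is a window containing $\cl(D)\supseteq V$, and its boundary lies in the null set $\{f=t\}\cup(H\setminus Y)$. It misses $A$, so $z\notin W^\circ$.
\end{proof}

\end{document}
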